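\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability theorems for the property $IR$]{Stability Theorems for $C^*$-Algebras with the Property $IR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996 Friis and R\o rdam introduced the property $IR$ in their proof of Lin's theorem on almost commuting matrices. It holds for $C^*$-algebras of stable rank one and for purely infinite simple $C^*$-algebras. In 2018 Brown proved extension and cancellation theorems for $IR$ and its stable version. He asked whether $IR$ passes to direct limits, whether it passes to matrix algebras, and whether the stable version implies $K_1$-surjectivity or $K_1$-injectivity. We answer all of these questions affirmatively. In particular $IR$ is Morita invariant, and an extension of algebras with $IR$ has $IR$ exactly when its index map vanishes. We also find the exact stable range for the homotopy groups of the invertible group. If $A$ has $IR$ and all its irreducible representations have dimension at least $n$, then the map from the $k$-th homotopy group to $K_{k+1}(A)$ is bijective for $k\le\max(1,2n-2)$ and surjective for $k\le 2n-1$. Both bounds are sharp for every $n$. It follows that every infinite dimensional simple $C^*$-algebra of stable rank one is $K$-stable.
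\end{abstract}
\maketitle

\section{\textbf{Definitions and basic results}}

Let $A$ be a $C^*$-algebra. We write $A^+$ for $A$ with a new identity $\one$ adjoined, and $\tA$ for $A$ or $A^+$ according as $A$ is unital or not. Ideals are closed and two-sided unless they are called left ideals, and we identify the ideals of $\bM_n(A)$ with those of $A$. For elements or rectangular matrices $x,y,\dots$ over $A$, $\id(x,y,\dots)$ is the ideal generated by all their entries. The notation $e\ll f$ means that $e$ and $f$ are positive contractions with $ef=e$. The element of the zero algebra counts as invertible.

For unital $A$, let $GL(A)$ be the group of invertible elements. Let $R(A)$ be the set of those $t$ in $A$ whose image in any quotient of $A$ is invertible whenever it is one-sided invertible. Following Friis and R\o rdam \cite{FR}, an arbitrary $C^*$-algebra $A$ has $IR$ if $R(\tA)\subset\overline{GL(\tA)}$. Algebras of stable rank one and purely infinite simple algebras have $IR$, as do direct products of algebras with $IR$; see \cite{FR} and \cite[\S1]{B}.

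An element $t$ of a unital algebra is \emph{$\ep$-almost regular} if it is invertible modulo $\id((\ep-|t|)_+)$ and also modulo $\id((\ep-|t^*|)_+)$. In other words, $\pi(t)$ is invertible for every quotient map $\pi$ such that $|\pi(t)|\ge\ep$ or $|\pi(t^*)|\ge\ep$. This is equivalent to the equality of the two ideals, which is Brown's definition in \cite{B}. Elements of $R(A)$ are $\ep$-almost regular for all $\ep>0$. We rely on the following results from that paper.

\begin{theorem}[{Brown \cite[Propositions 1.1 and 1.4, Theorem 2.5]{B}}]\label{brown}\leavevmode
\begin{itemize}
\item[(i)] Let $A$ be unital and $t\in A$. If $\dist(t,R(A))<\ep$, then $t$ is $2\ep$-almost regular. If $A$ has $IR$ and $t$ is $\ep$-almost regular, then $\dist(t,GL(A))\le\ep$.
\item[(ii)] The property $IR$ passes to hereditary $C^*$-subalgebras.
\item[(iii)] For an ideal $I$ of $A$, $A$ has $IR$ exactly when $I$ and $A/I$ have $IR$ and $GL(\tA)\to GL(\tA/I)$ is surjective.
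\end{itemize}
\end{theorem}

Parts (ii) and (iii) will often be used without comment. They show that $A$ has $IR$ if and only if $A^+$ does. By polar decomposition, they also show that unitaries lift from all quotients of a unital algebra with $IR$.

Brown says that $A$ has \emph{stable $IR$} if every $\bM_n(A)$ has $IR$, and his $K$-theoretic results assume this. In \cite[\S4]{B} he asks whether $IR$ is preserved by direct limits, whether it implies stable $IR$, and whether stable $IR$ implies $K_1$-surjectivity. He also raises the questions of $K_1$-injectivity and of Morita invariance. The first question is easy and is settled in this section. The others are settled by Theorems \ref{matrix} and \ref{main}. We begin with three elementary observations.

\begin{lemma}\label{open} Let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[(i)] If $I$ is an ideal, $e\ll f$, and $\dist(f,I)<1$, then $e\in I$.
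\item[(ii)] For fixed $a\in A$ and $\delta>0$, the condition $\dist(a,\id(x))<\delta$ is open in the matrix $x$.
\item[(iii)] If $A$ is unital, the condition that a square matrix $t$ be invertible modulo $\id(x)$ is open in the pair $(t,x)$.
\end{itemize}
\end{lemma}

\begin{proof} For (i) use $e=ef^n$. The condition in (ii) means that $\|a-\sum a_ix_ib_i\|<\delta$ for some finite sum in which the $x_i$ are entries of $x$. The condition in (iii) means that, for some $s$, both $\one-st$ and $\one-ts$ are at distance less than $1$ from matrices whose entries are such sums. These strict inequalities survive small changes of $t$ and $x$.
\end{proof}

The next result was obtained in \cite{B} for directed unions of hereditary subalgebras, and was noted there for algebras of real rank zero.

\begin{proposition}\label{limit} Any direct limit of $C^*$-algebras with $IR$ has $IR$.
\end{proposition}

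\begin{proof} Since $IR$ passes to quotients, we may assume that $A$ is the closure of a directed union of subalgebras $A_i$ with $IR$. Let $t\in R(A^+)$ and $\ep>0$, and choose $s$ in some $A_i^+$ with $\|s-t\|<\ep$. Then $s$ is $2\ep$-almost regular in $A^+$. As in the proof of Lemma \ref{open}(iii), this is witnessed by four strict inequalities involving finitely many auxiliary elements of $A^+$. These elements can be taken in $A_j^+$ for some $j\ge i$. Thus $s$ is $2\ep$-almost regular in $A_j^+$, and $\dist(t,GL(A^+))<3\ep$.
\end{proof}

\section{\textbf{Matrix algebras, extensions, and $IR$}}

In stable rank one a matrix can be diagonalized after perturbing one of its entries to an invertible element. With $IR$ this is not possible, since the entry might be a proper isometry. Our substitute is that an entry can always be perturbed so as to generate as large an ideal as possible.

\begin{lemma}\label{full} Let $A$ be a unital $C^*$-algebra with $IR$, $b\in A$, and $\ep>0$. Then there is a unitary $w$ in $A$ such that $\id(b+\ep w)=A$.
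\end{lemma}

\begin{proof} Modulo $J=\id(b^*b-\ep^2,bb^*-\ep^2)$ the element $b/\ep$ is unitary. Lift it to a unitary $w$ in $A$, and let $\pi$ be the quotient map with kernel $\id(b+\ep w)$. Since $\pi(b)=-\ep\pi(w)$, we have $\pi(J)=0$. Therefore also $\pi(b)=\ep\pi(w)$. So $\pi(w)=0$, whence $\pi=0$.
\end{proof}

\begin{lemma}\label{generic} Let $A$ be a unital $C^*$-algebra with $IR$, and let $b$ and $g$ be matrices over $A$ with the same number of columns. Then there are arbitrarily small matrices $y$ such that $\id(b+yg)=\id(b,g)$. If instead $b$ and $g$ have the same number of rows, the same holds for $b+gy$.
\end{lemma}

\begin{proof} The second statement follows from the first by taking adjoints. For the first we need all entries of $g$ to lie in $\id(b+yg)$. By Lemma \ref{open}(ii) and Baire's theorem, it is enough to show that for each entry $g_{ij}$ and each $\delta>0$ the set
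\[\{y:\dist(g_{ij},\id(b+yg))<4\delta\}\]
is dense. Adding $y'$ to $y_{1i}$ adds $y'g_{ij}$ to the $(1,j)$ entry of $b+yg$. Thus it suffices, given $b,g\in A$ and $\delta,\ep>0$, to find $y\in A$ with $\|y\|\le2\ep/\delta$ and $\dist(g,\id(b+yg))<4\delta$.

For $j=1,2,3$ let $h_j=\varphi_j(|g|)$, where $\varphi_j$ is $0$ on $[0,j\delta]$, $1$ on $[(j+1)\delta,\infty)$, and linear in between. Put $r=h_2-h_2^2$. Then $h_3\ll h_2\ll h_1$, $rh_1=r$, and $rh_3=0$.

The image $p$ of $h_2$ in $A/\id(r)$ is a projection. Apply Lemma \ref{full} in the corner determined by $p$ to the compression of $b$, and lift the resulting perturbation. We obtain $d_1\in h_2Ah_2$ with $\|d_1\|\le\ep$ such that $c=b+d_1$ satisfies $h_2\in\id(c,r)=\id(|c|,r)$. By parts (ii) and (i) of Lemma \ref{open}, there is $\eta\in(0,\ep)$ with $h_3\in\id((|c|-\eta)_+,r)$. Let
\[J=\id(c^*c-\eta^2h_1^2).\]
Since $(|c|-\eta)_+\in J$, we have $h_3\in J+\id(r)$.

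We claim that the image of $t=ch_3$ is in $R(A/J)$. Modulo $J$,
\[tr=0,\qquad (cr)^*t=0,\qquad (cr)^*(cr)=\eta^2r^2.\]
So $r$ vanishes in any quotient of $A/J$ in which $t$ is one-sided invertible. Then $h_3$ and $t$ vanish there also, and the quotient is zero. This proves the claim.

Hence, in $A/J$, $t$ is a limit of invertibles $t_n=w_n|t_n|$. Since $|t_n|\to|t|=\eta h_3$, it follows that $\eta w_nh_3\to ch_3$. Lifting a suitable $w_n$, we find a unitary $w$ in $A$ with
\[\dist((\eta w-c)h_3,J)<2\eta.\]
Put $d_2=\eta wh_1$, and let $\pi$ be the quotient map with kernel $\id(c+d_2)$. Then $\pi(c)=-\eta\pi(wh_1)$. Therefore $\pi(J)=0$ and $\pi((\eta w-c)h_3)=2\eta\pi(wh_3)$. Thus $\|\pi(h_3)\|<1$, which means $\|\pi(g)\|<4\delta$. Finally $d_1+d_2\in Ah_1$, so $d_1+d_2=yg$ for $y=(d_1+d_2)\max(|g|,\delta)^{-2}g^*$, and $\|y\|\le2\ep/\delta$.
\end{proof}

Next we recast $IR$ as an algebraic condition, modeled on the stable range one condition of Bass \cite{Ba}. (That Bass's condition passes to matrix rings is due to Vaserstein \cite{Va}.) Let $A$ be unital and $n,m\ge1$. For $T$ in $GL_{n+m}(A)=GL(\bM_{n+m}(A))$ write
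\[T=\begin{pmatrix}t&*\\ b&*\end{pmatrix},\qquad T^{-1}=\begin{pmatrix}t'&*\\ b'&*\end{pmatrix},\]
where $t$ and $t'$ are $n\times n$. Call $T$ \emph{$n$-reducible} if $t+yb$ is invertible for some $y$. Call $T$ \emph{$n$-balanced} if $t$ is invertible modulo $\id(b)$ and also modulo $\id(b')$.

The matrix $T$ is $n$-balanced if and only if $\id(b)=\id(b')$. Indeed, in any quotient, any two of the conditions ``$b=0$'', ``$b'=0$'', and ``$t$ is invertible'' imply the third. Let $P$ be the group of block upper triangular matrices, for this block decomposition, with invertible diagonal blocks. Multiplying $T$ on either side by an element of $P$ does not change $\id(b)$ or $\id(b')$. Also $T$ is $n$-reducible if and only if some element of $PTP$ has an invertible upper left block. So both properties depend only on $PTP$.

\begin{lemma}\label{bass} Let $A$ be a unital $C^*$-algebra.
\begin{itemize}
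\item[(i)] If $A$ has $IR$, then every $1$-balanced matrix is $1$-reducible.
\item[(ii)] If every $n$-balanced matrix is $n$-reducible, then $\bM_n(A)$ has $IR$.
\end{itemize}
\end{lemma}

\begin{proof} (i) The element $h=(t^*t+b^*b)^{1/2}$ is invertible. Put $a=th^{-1}$ and $\beta=bh^{-1}$, so that $a^*a+\beta^*\beta=\one$. In a quotient where $a^*a=\one$, we have $b=0$. In a quotient where $aa^*=\one$, we have $\beta a^*=0$, so
\[T\begin{pmatrix}h^{-1}a^*\\0\end{pmatrix}=\begin{pmatrix}\one\\0\end{pmatrix},\]
and hence $b'=0$. In both cases $t$, and with it $a$, is invertible in the quotient. Thus $a$ is $1$-almost regular. By Lemma \ref{open}(iii) it is $\lambda$-almost regular for some $\lambda<1$. So there is $w\in GL(A)$ with $\|w-a^*\|<1$. Then $wa+\beta^*\beta=\one+(w-a^*)a$ is invertible, and therefore so is $t+w^{-1}\beta^*b=w^{-1}(wa+\beta^*\beta)h$.

(ii) Let $x\in R(\bM_n(A))$ and $\ep>0$. The contraction $a=x\max(|x|,\ep)^{-1}$ is also in $R(\bM_n(A))$. Hence the unitary
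\[\begin{pmatrix}a&-(\one-aa^*)^{1/2}\\(\one-a^*a)^{1/2}&a^*\end{pmatrix}\]
is $n$-balanced, and some $w=a+y(\one-a^*a)^{1/2}$ is invertible. Since $\one-a^*a$ is orthogonal to $(|x|-\ep)_+$,
\[w(|x|-\ep)_+=a(|x|-\ep)_+=x-\ep a.\]
The left side is a limit of invertibles, so $\dist(x,GL_n(A))\le\ep$.
\end{proof}

\begin{theorem}\label{matrix} The property $IR$ implies stable $IR$. More generally, any $C^*$-algebra which is strongly Morita equivalent to one with $IR$ has $IR$.
\end{theorem}

\begin{proof} Let $A$ have $IR$. For the first statement we may assume $A$ is unital, since $\bM_n(A)$ is an ideal of $\bM_n(\tA)$. By Lemma \ref{bass} it suffices to show that $n$-balanced matrices are $n$-reducible, assuming that $n\ge2$ and that this is known for $n-1$.

Let $T\in GL_{n+m}(A)$ be $n$-balanced. Write $T=(T_{ij})$ and $T^{-1}=(T'_{ij})$ as $3\times3$ block matrices with block sizes $1$, $n-1$, $m$. Let $E_{ij}(y)$ be the elementary block matrix with $y$ in position $(i,j)$. The matrices $E_{12}(y)$, $E_{21}(y)$, $E_{13}(y)$, and $E_{23}(y)$ are in $P$. We will repeatedly replace $T$ by another element of $PTP$ without changing notation. Throughout, the ideal
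\[J=\id(T_{31},T_{32})=\id(T'_{31},T'_{32})\]
stays the same, and the upper left $n\times n$ block $t$ is invertible modulo $J$.

\emph{Step 1: making $T_{11}$ invertible.} The entries of the first column of $T$ generate $A$ as an ideal. Left multiplication by $E_{21}(y)$ replaces $T_{21}$ by $T_{21}+yT_{11}$, so by Lemma \ref{generic} we may assume $\id(T_{21},T_{31})=A$. This is an open condition. Right multiplication by $E_{21}(-y)$ has the corresponding effect on $T^{-1}$, so with a small $y$ we can also achieve $\id(T'_{21},T'_{31})=A$. Now $T$ is $1$-balanced. By Lemma \ref{bass}(i), left multiplication by some $E_{12}(y)E_{13}(y')$ makes $T_{11}$ invertible.

\emph{Step 2: balancing the Schur complement.} Let
\[S=(S_{ij})_{i,j=2,3},\qquad S_{ij}=T_{ij}-T_{i1}T_{11}^{-1}T_{1j}.\]
Then $S$ is invertible with inverse $(T'_{ij})_{i,j=2,3}$. In any quotient, $S_{22}$ is invertible if and only if $t$ is. In particular $S_{22}$ is invertible modulo $J$. To make $S$ an $(n-1)$-balanced matrix we need:
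\begin{itemize}
\item[(a)] $S_{22}$ is invertible modulo $\id(T'_{32})$;
\item[(b)] $S_{22}$ is invertible modulo $\id(S_{32})$.
\end{itemize}
Left multiplication by $E_{12}(-y)$ replaces $T'_{32}$ by $T'_{32}+T'_{31}y$. By Lemma \ref{generic} we can thus arrange $\id(T'_{32})=J$, with $y$ so small that $T_{11}$ remains invertible. This gives (a), which is an open condition on $S$.

Row and column operations which belong to $P$ and do not alter $S$ now reduce us to the case $T_{11}=\one$, $T_{12}=0$, $T_{21}=0$. As the second block column is left invertible, there are $\alpha$ and $\beta$ with $\alpha T_{22}+\beta T_{32}=\one$. Use Lemma \ref{generic} to choose a small $z$ with $\id(T_{32}-T_{31}z)=J$, and put $y=(\one-z\beta T_{31})^{-1}z\alpha$. Left multiplication by $E_{12}(y)$ keeps $T_{11}=\one$ and yields $S_{32}=T_{32}-T_{31}yT_{22}$. Since $(\one-T_{31}z\beta)T_{31}y=T_{31}z\alpha$,
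\[(\one-T_{31}z\beta)S_{32}=T_{32}-T_{31}z(\beta T_{32}+\alpha T_{22})=T_{32}-T_{31}z.\]
If $z$ is small enough, it follows that $\id(S_{32})=J$ and that (a) persists. So (a) and (b) both hold.

By the induction hypothesis some $S_{22}+yS_{32}$ is invertible. This is the $(2,2)$ block of the Schur complement of $E_{23}(y)T$. So the upper left $n\times n$ block of $E_{23}(y)T$ is invertible, and $T$ is $n$-reducible.

Finally, let $A$ be any algebra with $IR$ and $X$ a $B$--$A$ imprimitivity bimodule, viewed inside its linking algebra. For a row $x=(x_1,\dots,x_n)$ of elements of $X$, the hereditary subalgebra of $B$ generated by $xx^*$ is isomorphic, via the polar decomposition of $x$, to the hereditary subalgebra of $\bM_n(A)$ generated by $x^*x$. So it has $IR$. These subalgebras form a directed family with dense union in $B$, and Proposition \ref{limit} applies.
\end{proof}

\begin{remark} Step 1 used only the invertibility of $T$, and it also works when the third block is absent. So elementary operations diagonalize every invertible matrix over a unital algebra with $IR$. This already proves $K_1$-surjectivity.
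\end{remark}

The lifting condition in Theorem \ref{brown}(iii) can now be replaced by a purely $K$-theoretic one.

\begin{theorem}\label{ext} Let $I$ be an ideal of a $C^*$-algebra $A$. Then $A$ has $IR$ if and only if $I$ and $A/I$ have $IR$ and the index map $K_1(A/I)\to K_0(I)$ is zero. In particular, $K_0(I)\to K_0(A)$ is injective when $A$ has $IR$.
\end{theorem}

\begin{proof} By Theorem \ref{brown}(iii) we may assume that $I$ and $A/I$ have $IR$. According to \cite[Theorem 3.6]{B}, when $I$ and $A/I$ have stable $IR$, stable $IR$ for $A$ is equivalent to surjectivity of $K_1(A)\to K_1(A/I)$. Now use Theorem \ref{matrix} and the six term exact sequence.
\end{proof}

Brown's cancellation theorem likewise loses its stability hypothesis. Below, $\sim$ denotes Murray--von Neumann equivalence.

\begin{corollary}\label{cancel} If $A$ has $IR$, then $p\sim q$ whenever $p$ and $q$ are projections in $A$ with $\id(p)=\id(q)$ and $[p]=[q]$ in $K_0(A)$. For $A$ of real rank zero this cancellation property is equivalent to $IR$.
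\end{corollary}

\begin{proof} The first statement is proved for stable $IR$ in \cite[Theorem 3.3]{B}. By \cite[Theorem 3.2]{B}, an algebra of real rank zero has $IR$ provided that $p\sim q$ whenever $\id(p)=\id(q)$ and $\one-p\sim\one-q$ in $A^+$. The last relation implies $[p]=[q]$ in $K_0(A)$.
\end{proof}

\section{\textbf{Homotopy groups and $IR$}}

Put $G(A)=GL(A^+)\cap(\one+A)$. For unital $A$ this group is isomorphic to $GL(A)$ and homotopy equivalent to the unitary group. Let $\bK$ be the algebra of compact operators on $\ell^2$. The corner embedding of $A$ in $A\otimes\bK$ and Bott periodicity give natural maps
\[\theta_k\colon\pi_k(G(A))\longrightarrow\pi_k(G(A\otimes\bK))\cong K_{k+1}(A),\qquad k\ge0.\]
The functors $\pi_k(G(\cdot))$ commute with direct limits, and an ideal $I$ gives rise to a natural long exact sequence ending with $\pi_0(G(A))\to\pi_0(G(A/I))$; see Thomsen \cite{Th}. The properties \emph{$K_1$-surjectivity} and \emph{$K_1$-injectivity} refer to $\theta_0$. One calls $A$ \emph{$K$-stable} if all the maps $\theta_k$ are bijective for $A$ and for its matrix algebras.

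Rieffel \cite{R1,R2} proved that $\theta_0$ is bijective in stable rank one, and Cuntz \cite{C} proved this for purely infinite simple algebras. Brown and Pedersen \cite{BP} extended both results to extremally rich algebras with weak cancellation, a class which does not contain all algebras with $IR$. For algebras of real rank zero with stable $IR$, $K_1$-surjectivity can be deduced from \cite{AGOR}. $K$-stability is known for irrational noncommutative tori \cite{R2}, for non-elementary simple algebras having both real rank zero and stable rank one \cite{Z1}, for purely infinite simple algebras \cite{Z2}, and for $\mathcal Z$-stable algebras \cite{J,H}. On the other hand, for simple algebras $\theta_0$ can fail to be surjective \cite{Vi} or injective \cite{To}.

As in \cite{R2}, stability will come from large matrix algebras. Here they are available only as hereditary subalgebras, and the main work is to deform families of invertibles into such a subalgebra. We first need perturbation results which are localized by cut-off elements. The formula in the next proof is a variant of the device of Brown and Pedersen used in \cite[Lemma 1.2]{B}.

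\begin{lemma}\label{inj} Let $E$ have $IR$, let $e_0\ll e\ll h$ in $E$, and let $c\in E$ and $0<\eta\le\frac14$. If $t=\one-h+hce$ is $\eta$-almost regular in $E^+$, then there is $d\in Ee$ such that $\|d\|\le4\eta(1+\|c\|)$ and $e_0\in Eh(c+d)e_0$.
\end{lemma}

\begin{proof} Choose $a\in E^+$ with $\|a\|<2\eta$ and $t+a$ invertible. Since $t-\one=h(ce-\one)$, the invertible element $t'=(t+a)(\one+a)^{-1}$ equals $t+hd'$, where
\[d'=(ce-\one)\bigl((\one+a)^{-1}-\one\bigr).\]
Let $d=d'e$. The norm estimate is clear, and $t'e_0=h(c+d)e_0$. Hence $e_0=e(t')^{-1}h(c+d)e_0$.
\end{proof}

\begin{lemma}\label{local} Let $D$ have $IR$ and let $f\ll f'\ll f''$ in $D$. In $E=\bM_2(D)$ put $e_0=\operatorname{diag}(f,0)$ and $h=\operatorname{diag}(f'',f'')$.
\begin{itemize}
\item[(i)] The set $\{c\in E:f\in\id(hch)\}$ is dense in $E$.
\item[(ii)] Suppose $c,r\in E$ satisfy $rh=r$, $rc=0$, and $f'\in\id(r)$. Then $c$ is in the closure of $\{c'\in E:e_0\in Ehc'e_0\}$.
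\end{itemize}
\end{lemma}

\begin{proof} By Theorem \ref{matrix}, $E$ has $IR$. Let $e=\operatorname{diag}(f',0)$ and $e'=\operatorname{diag}(0,f')$. For $c\in E$ put $t=\one-h+hce$, and note that $te'=0$. In a quotient of $E^+$ where $e'$ vanishes, so does $e$. Thus $t$ is self-adjoint there, and it is invertible if it is one-sided invertible. This applies in particular to every quotient in which $t$ is left invertible.

In case (ii) we also have $rt=0$. So $r$, and hence $e'$, vanishes in every quotient where $t$ is right invertible. Thus $t\in R(E^+)$, and Lemma \ref{inj} applies with arbitrarily small $\eta$.

To prove (i), fix $c\in E$ and $0<\eta\le\frac14$. Let $J=\id((\eta-|t^*|)_+)$, which is contained in $E$, and work for the moment in $Q=E^+/J$. There $t$ is right invertible, and $p=\one-t^*(tt^*)^{-1}t$ is a projection with $tp=0$ and $pe'=e'$. Since $p=(\one-t)p\in hQ$, also $p\in Qh\subset E/J$. Lemma \ref{generic}, applied in $pQp$ to $pce'$ and $e'$, gives $y\in pQp$ with $\|y\|<\eta$ and
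\[e'\in\id(p(c+y)e')\subset\id(h(c+y)e').\]
Lift $y$ to an element of $E$ of norm less than $\eta$, replace its first column by zero, and add the result to $c$. We obtain $c_1\in E$ such that $\|c_1-c\|<\eta$, $c_1e=ce$, and
\[e'\in J+J_1,\quad\text{where }J_1=\id(hc_1e').\]
In a quotient of $E^+/J_1$ where $|t^*|\ge\eta$, both $J$ and $J_1$ vanish, and hence so does $e'$. By the first paragraph, $t=\one-h+hc_1e$ is therefore $\eta$-almost regular in $E^+/J_1$.

Apply Lemma \ref{inj} in $E/J_1$ and lift. This gives $d\in E$, with second column zero, such that $\|d\|\le4\eta(2+\|c\|)$ and $e_0\in\id(h(c_1+d)e_0)+J_1$. Since $de'=0$, $J_1=\id(h(c_1+d)e')$. Therefore $e_0\in\id(h(c_1+d)h)$. As $\eta$ is arbitrary, (i) follows.
\end{proof}

Parameters are handled by a standard coloring argument; compare \cite{NOP} for the interval.

\begin{lemma}\label{color} Let $X$ be a compact polyhedron of dimension at most $m$, $O$ a subset of a $C^*$-algebra $E$, and $c_0,\dots,c_m\in C(X,E)$ functions with values in $\overline O$. Then there are functions $c_j'$ arbitrarily close to $c_j$, a finite partition of unity $\{\chi_l\}$ on $X$, indices $j(l)$, and elements $o_l\in O$ such that $\chi_lc'_{j(l)}=\chi_lo_l$ for all $l$.
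\end{lemma}

\begin{proof} Given $\ep>0$, take a fine triangulation of $X$. Let $V_l$ be the open stars of the vertices in its barycentric subdivision, and let $j(l)$ be the dimension of the simplex whose barycenter defines $V_l$. Distinct sets $V_l$ with the same $j(l)$ are disjoint. If the triangulation is fine enough, there are $o_l\in O$ with $\|c_{j(l)}(x)-o_l\|<\ep$ on $V_l$. Choose a partition of unity $\{\chi_l\}$ and functions $\psi_l\gg\chi_l$ supported in $V_l$, and put $c_j'=c_j+\sum_{j(l)=j}\psi_l(o_l-c_j)$.
\end{proof}

\begin{lemma}\label{left} Let $L$ be a closed left ideal of a $C^*$-algebra $A$, and $u\in G(A)$. Suppose there is a path $(t_s)_{0\le s\le1}$ in $\one+A$ such that $t_0\in u+L$, $t_1=\one$, and $\one\in A^+t_s+L$ for all $s$. Then $u$ is homotopic in $G(A)$ to an element of $G(L\cap L^*)$. In particular this is so if $u\in\one+L$.
\end{lemma}

\begin{proof} Choose $a_s\in A^+$ with $a_st_s\in\one+L$. For $s'$ near $s$, the element $(\one+a_s(t_{s'}-t_s))^{-1}a_s$ can serve as $a_{s'}$. So by compactness the $a_s$ can be taken bounded. Then, whenever $|s'-s|$ is small enough, $g=\one+(t_{s'}-t_s)a_s$ is in the identity component of $G(A)$, and $gt_s\in t_{s'}+L$. After multiplying $u$ on the left by finitely many such elements, we have $u=\one+x$ with $x\in L$.

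By a small perturbation of $x$ we may assume $xe=x$ for some positive $e\in L\cap L^*$. Since $x((1-s)\one+se)=x$, the elements $\one+((1-s)\one+se)x$ are invertible. They connect $u$ to $\one+ex\in G(L\cap L^*)$.
\end{proof}

In the next proposition the ambient algebra $A$ is not required to have $IR$.

\begin{proposition}\label{compress} Let $D$ have $IR$, let $X$ be a compact polyhedron of dimension at most $m$, and let $N=(m+1)(m+2)$. If $B=C(X,\bM_{2N}(D))$ is a full hereditary $C^*$-subalgebra of a $C^*$-algebra $A$, then every element of $G(A)$ is homotopic in $G(A)$ to an element of $G(B)$.
\end{proposition}

\begin{proof} Put $E=\bM_2(D)$, and regard $B$ as $\bM_N(C(X,E))$. Label its rows and columns by the $N$ symbols $i$ and $(i,j)$, $0\le i,j\le m$. To a chain $f_0\ll f_1\ll\dots\ll f_7$ in $D$ we associate the following elements of $B$. Let $h_\nu^\alpha$ have the constant entry $\operatorname{diag}(f_\nu,f_\nu)$ in the diagonal position $\alpha$, and zeros elsewhere. Put
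\[h_\nu=\sum_\alpha h_\nu^\alpha,\qquad g_\nu^i=\sum_{j=0}^m h_\nu^{(i,j)}.\]
Let $e$ have the constant entry $\operatorname{diag}(f_0,0)$ in the diagonal position $0$, and zeros elsewhere.

Call $z\in A$ \emph{narrow} if $ez=z$ for some choice of the chain. Consider the elements of $B$ whose only entry is $\operatorname{diag}((a-\delta)_+,0)$ in the diagonal position $0$, where $a\in D_+$ and $\delta>0$. They generate $A$ as an ideal, and their right multiples are narrow. So the narrow elements generate $A$ as a closed left ideal. We will prove:
\begin{itemize}
\item[$(*)$] Suppose $B$ is hereditary in $A$, $L\supset B$ is a closed left ideal of $A$, and $L+Az$ is dense in $A$ for some narrow $z$. Then every $u\in G(A)$ is homotopic to an element of $G(L\cap L^*)$.
\end{itemize}

To see that this suffices, let $u\in G(A)$. After a small perturbation there are narrow $z_1,\dots,z_q$ with $u\in\one+L_q$, where $L_j$ is the closed left ideal generated by $B$ and $z_1,\dots,z_j$. Let $A_j=L_j\cap L_j^*$, so that $A_0=B$. By Lemma \ref{left} we may assume $u\in G(A_q)$. We have $z_j\in A_j$, because $z_j^*\in L_0$. The closed left ideal $L=L_{j-1}\cap A_j$ of $A_j$ contains $B$ and satisfies $L\cap L^*=A_{j-1}$. Moreover $A_jL_{j-1}\subset L$ and $A_jAz_j=A_jAez_j\subset A_jz_j$, with $e$ chosen for $z_j$. Multiplying on the left by an approximate identity of $A_j$, we see that $L+A_jz_j$ is dense in $A_j$. So $q$ applications of $(*)$ move $u$ into $G(B)$.

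We now prove $(*)$, with a chain fixed so that $ez=z$. We will change $u$ several times within its homotopy class. In Step 1, $\id$ refers to ideals of $B$.

\emph{Step 1.} We arrange that $u\in\one+yz+L$ for some $y\in A$, and that there are $r_0,\dots,r_m\in B$, with $r_i$ supported in the diagonal position $i$, such that
\begin{equation}\label{rooms}
r_ih_5=r_i,\qquad r_iy=0,\qquad h_1^i\in\id(r_i).
\end{equation}
Treat $i=0,\dots,m$ in turn. Consider the $m+1$ entries of $h_5uh_5\in B$ in row $i$ and columns $(i,0),\dots,(i,m)$. Apply Lemma \ref{color} to them, with $O$ the dense set given by Lemma \ref{local}(i) for $f_2\ll f_3\ll f_4$. Thus, after adding to $u$ a small element of $B$ supported in row $i$, the element
\[c=h_4^iug_4^i\in B\]
satisfies $\chi_lh_2^i\in\id(c)$ for all $l$, and hence $h_2^i\in\id(c)$. Choose $\gamma>0$ with $\dist(h_2^i,\id((cc^*-\gamma)_+))<1$, and put
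\[\rho_i=(cc^*-\gamma)_+h_4^i,\qquad a=c^*\max(cc^*,\gamma)^{-1}.\]
Then $\rho_i$ is supported in the diagonal position $i$, $\rho_ih_5=\rho_i$, and
\[\rho_iug_4^ia=(cc^*-\gamma)_+.\]
In particular $\dist(h_2^i,\id(\rho_i))<1$. The element $v=g_4^iah_4^iu(\one-g_5^i)$ of $A$ has square zero, and $\rho_iuv=\rho_iu(\one-g_5^i)$. So after replacing $u$ by the homotopic element $u(\one-v)$, we have
\begin{equation}\label{cleared}
\rho_iu\in Ag_5^i.
\end{equation}
The changes made for a later index $i'$ do not affect $\rho_iu$. For the small perturbation this is because it is supported in row $i'$. For the factor $\one-v$ it follows from \eqref{cleared} and $g_5^ig_4^{i'}=0$. Hence at the end $\rho_i(u-\one)\in L$ for all $i$.

By Lemma \ref{open} there are $r_i\ll r_i'$ in the $C^*$-algebra generated by $\rho_i^*\rho_i$ such that $h_1^i\in\id(r_i)$. With $r'=\sum r_i'$ we have $r'(u-\one)\in L$. Approximate $u-\one$ by $x+y_0z$, with $x\in L$ and $y_0\in A$, and replace $u$ by the nearby element
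\[\one+r'(u-\one)+(\one-r')(x+y_0z).\]
Then $y=(\one-r')y_0$ has the required properties.

\emph{Step 2.} Keeping $u\in\one+yz+L$, we arrange that
\begin{equation}\label{recover}
z=bh_5yz\quad\text{for some }b\in B.
\end{equation}
Let $y_i\in C(X,E)$ be the entry of $h_6yh_6$ in row $i$ and column $0$. By \eqref{rooms}, Lemma \ref{local}(ii) for $f_0\ll f_1\ll f_5$ applies to every value of $y_i$. That is, these values are in the closure of
\[O=\{o\in E:e_0\in Ehoe_0\},\qquad e_0=\operatorname{diag}(f_0,0),\quad h=\operatorname{diag}(f_5,f_5).\]
Lemma \ref{color} provides $y_i'$, $\chi_l$, $j(l)$, and $o_l$. Write $e_0=a_lho_le_0$ with $a_l\in E$. Let $d\in B$ have the entries $y_i'-y_i$ in row $i$ and column $0$, and zeros elsewhere. Replace $y$ by $y+d$ and $u$ by $u+dz$, which is an arbitrarily small change. Now $h_5ye$ is supported in column $0$, and its entry in row $i$ is $hy_i'e_0$. Let $b\in B$ have the entries $\sum_{j(l)=i}\chi_la_l$ in row $0$ and column $i$, and zeros elsewhere. Then $bh_5ye=e$, and \eqref{recover} follows.

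\emph{Step 3.} Join $\one+yz$ to $\one+h_6yz$, and then to $\one$, by line segments. A point $t$ of the first segment satisfies $h_5t=h_5+h_5yz$. By \eqref{recover}, $z=bh_5t-bh_5\in A^+t+L$. Since $t\in\one+Az$, this gives $\one\in A^+t+L$. A point $t$ of the second segment satisfies $\one=(\one-h_7)t+h_7\in A^+t+L$. So Lemma \ref{left} completes the proof of $(*)$.
\end{proof}

For $n\ge1$ say that a $C^*$-algebra satisfies $(S_n)$ if its maps $\theta_k$ are injective for $k\le\max(1,2n-2)$ and surjective for $k\le2n-1$. Clearly $(S_{n+1})$ implies $(S_n)$. The value of $N$ in Proposition \ref{compress} will not matter, because the precise range is determined by the homogeneous case.

\begin{lemma}\label{homog} If $Y$ is a locally compact Hausdorff space and $C_0(Y,\bM_n)$ has $IR$, then it satisfies $(S_n)$.
\end{lemma}

\begin{proof} Write $C_0(Y)^+=C(Z)$. This algebra is commutative and has $IR$, so its invertibles are dense. Hence $\dim Z\le1$ by \cite[Proposition 1.7]{R1}. The retraction $u\mapsto uu(\infty)^{-1}$ is compatible with stabilization, so it is enough to treat $C(Z,\bM_n)$.

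Let $n'>n$, and let $X$ be a simplex of dimension at most $2n-1$. Consider a map of pairs
\[u\colon(X\times Z,\partial X\times Z)\to(GL_{n'}(\bC),GL_n(\bC)).\]
Choose a finite partition of unity $\{\chi_l\}$ on $Z$, with at most two functions non-zero at any point, and points $z_l$ such that $u(\cdot,z)$ is uniformly close to $u(\cdot,z_l)$ when $\chi_l(z)>0$. Then $u$ is linearly homotopic, as a map of pairs, to $\sum\chi_l(z)u(x,z_l)$. This map factors through a map of pairs on $(X\times\Gamma,\partial X\times\Gamma)$, where the nerve $\Gamma$ is a finite graph. Now $\dim(X\times\Gamma)\le2n$, and the pair $(GL_{n'}(\bC),GL_n(\bC))$ is $2n$-connected. So $u$ deforms, as a map of pairs, into $GL_n(\bC)$.

Thus the pair $(GL_{n'}(C(Z)),GL_n(C(Z)))$ is $(2n-1)$-connected. Letting $n'\to\infty$, we find that $\theta_k$ is injective for $k\le2n-2$ and surjective for $k\le2n-1$. When $n=1$, the determinant shows that $\theta_1$ is also injective.
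\end{proof}

\begin{lemma}\label{ideal} Let $A$ be a non-zero $C^*$-algebra with $IR$ whose irreducible representations all have dimension at least $n$. Then some non-zero ideal of $A$ satisfies $(S_n)$.
\end{lemma}

\begin{proof} Let $m=2n$ and $N=(m+1)(m+2)$. Suppose first that all irreducible representations have dimension less than $2N$, and let $n'\ge n$ be the largest dimension which occurs. Then $A$ has a non-zero $n'$-homogeneous ideal \cite[3.6.3]{D}. By local triviality \cite[Theorem 3.2]{F}, $A$ has a non-zero ideal of the form $C_0(Y,\bM_{n'})$, and Lemma \ref{homog} applies.

Otherwise we use Glimm's lemma, in the following form. By Kadison's transitivity theorem $\bM_{2N}$ is a quotient of a $C^*$-subalgebra of $A$. Since $C_0((0,1],\bM_{2N})$ is projective \cite[Theorem 10.2.1]{L}, it has a non-zero $*$-homomorphism to $A$. Let $B$ be the hereditary subalgebra generated by the image. The multiplier algebra of $B$ contains $\bM_{2N}$ unitally. So $B\cong\bM_{2N}(D)$, where $D$ is hereditary in $A$ and hence has $IR$.

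Let $J$ be the ideal generated by $B$, and let $J'$ be either $J$ or $J\otimes\bK$. In both cases $B$ is a full hereditary subalgebra of $J'$. For a simplex $X$ of dimension at most $m$, put
\[A'=\{f\in C(X,J'):f(\partial X)\subset B\}=C_0(X\setminus\partial X,J')+C(X,B).\]
Then $C(X,B)$ is full and hereditary in $A'$, and $G(A')$ is the space of maps of pairs $(X,\partial X)\to(G(J'),G(B))$. By Proposition \ref{compress} every such map deforms into $G(B)$. So $\pi_k(G(B))\to\pi_k(G(J'))$ is bijective for $k<m$. Comparing the two choices of $J'$, we see that the maps $\theta_k$ for $J$ are bijective for $k\le2n-1$.
\end{proof}

It remains to assemble these ideals. The idea of proving injectivity in one degree together with surjectivity in the next, in order to pass to extensions, is used for the lowest degrees in \cite[\S6]{BP}.

\begin{theorem}\label{main} Let $A$ be a $C^*$-algebra with $IR$ whose irreducible representations all have dimension at least $n$. Then
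\[\theta_k\colon\pi_k(G(A))\to K_{k+1}(A)\]
is bijective for $0\le k\le\max(1,2n-2)$ and surjective for $k=2n-1$.
\end{theorem}

\begin{proof} The property $(S_n)$ passes to direct limits. So by Zorn's lemma there is an ideal $I$ which is maximal among the ideals satisfying $(S_n)$. If $I\ne A$, Lemma \ref{ideal} gives an ideal $J\supsetneq I$ such that $J/I$ satisfies $(S_n)$. We reach a contradiction by showing that $J$ satisfies $(S_n)$.

The maps $\theta$ carry the exact sequence
\[\cdots\to\pi_{k+1}(G(J/I))\to\pi_k(G(I))\to\pi_k(G(J))\to\pi_k(G(J/I))\to\cdots\]
to the exact sequence of $K$-theory. We indicate the algebra by a superscript and use the two halves of the five lemma. For $k\le2n-2$, the maps $\theta_k^I$ and $\theta_k^{J/I}$ are injective and $\theta_{k+1}^{J/I}$ is surjective. So $\theta_k^J$ is injective. For $1\le k\le2n-1$, the maps $\theta_k^I$ and $\theta_k^{J/I}$ are surjective and $\theta_{k-1}^I$ is injective. So $\theta_k^J$ is surjective.

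Two cases remain. The map $\theta_0^J$ is surjective because $\theta_0^I$ and $\theta_0^{J/I}$ are, and because $G(J)\to G(J/I)$ is surjective by Theorem \ref{brown}(iii). Finally, an element of the kernel of $\theta_1^J$ comes from $\pi_1(G(I))$, since $\theta_1^{J/I}$ is injective. It is then zero, since $\theta_1^I$ is injective and so, by Theorem \ref{ext}, is $K_0(I)\to K_0(J)$.
\end{proof}

\begin{corollary}\label{bij} Every $C^*$-algebra $A$ with $IR$ satisfies
\[\pi_0(G(A))\cong K_1(A)\quad\text{and}\quad\pi_1(G(A))\cong K_0(A)\]
under the natural maps. In particular $IR$ implies both $K_1$-surjectivity and $K_1$-injectivity. Also $\pi_k(G(\bM_n(A)))\cong K_{k+1}(A)$ whenever $n\ge k/2+1$.
\end{corollary}

\begin{proof} Apply the theorem to $A$ with $n=1$, and to $\bM_n(A)$, which has $IR$ by Theorem \ref{matrix}.
\end{proof}

\begin{corollary}\label{kstable} A $C^*$-algebra with $IR$ which has no finite dimensional irreducible representations is $K$-stable. In particular, every infinite dimensional simple $C^*$-algebra of stable rank one is $K$-stable.
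\end{corollary}

\begin{proof} The theorem applies, for every $n$, to the algebra and to its matrix algebras.
\end{proof}

The last statement removes the hypothesis of real rank zero from Zhang's theorem in \cite{Z1}. As far as we know, Corollary \ref{kstable} is new even in stable rank one.

\section{\textbf{Additional results and a question}}

No part of the range in Theorem \ref{main} can be enlarged, even for algebras of stable rank one.

\begin{example} Let $A=C(\mathbb T,\bM_n)$. Then $K_0(A)\cong K_1(A)\cong\bZ$, while
\[\pi_k(G(A))\cong\pi_k(U(n))\oplus\pi_{k+1}(U(n)).\]
The groups $\pi_k(U(n))$ are finite for $k\ge2n$, so $\theta_k$ is not surjective for any $k\ge2n$. Also $\pi_{2n}(U(n))\cong\bZ/n!$ by \cite{Bo}, so $\theta_{2n-1}$ is not injective when $n\ge2$.
\end{example}

We can also classify projections up to homotopy. For stable rank one the following is due to Brown \cite{B1}.

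\begin{proposition} Let $p$ and $q$ be projections in a unital $C^*$-algebra $A$ with $IR$. Then $p$ and $q$ are homotopic if and only if $[p]=[q]$ in $K_0(A)$, $\id(p)=\id(q)$, and $\id(\one-p)=\id(\one-q)$.
\end{proposition}

\begin{proof} Homotopic projections are unitarily equivalent, so the conditions are necessary. If they hold, Corollary \ref{cancel} gives $p\sim q$ and $\one-p\sim\one-q$. So $q=upu^*$ for a unitary $u$. Let $I=\id(p)$. The corner $(\one-p)A(\one-p)$ has $IR$ and maps onto $A/I$. Hence it contains a unitary $v_2$ with $u(p+v_2)^*\in G(I)$. Since $pAp$ is a full corner of $I$, the map $K_1(pAp)\to K_1(I)$ is bijective. By $K_1$-surjectivity for $pAp$, there is a unitary $v_1\in pAp$ such that $w=u(v_1+v_2)^*$ has trivial class in $K_1(A)$. By $K_1$-injectivity $w$ is homotopic to $\one$ through unitaries, and $wpw^*=q$.
\end{proof}

Theorem \ref{ext} shows that non-zero index maps obstruct $IR$. They are not the only obstruction, since a finite simple algebra of stable rank greater than one does not have $IR$ \cite[Proposition 4.1]{B}. We do not know whether they are the only obstruction in the presence of regularity: if $A$ is $\mathcal Z$-stable and $K_0(I)\to K_0(A)$ is injective for every ideal $I$, must $A$ have $IR$?

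\end{document}
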